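\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}

\title[ML-degrees of linear covariance models]{The ML-degree of generic linear covariance models in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\SS{{\mathbb{S}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cF{{\mathcal{F}}}
\def\cI{{\mathcal{I}}}
\def\cL{{\mathcal{L}}}
\def\cM{{\mathcal{M}}}
\def\cN{{\mathcal{N}}}
\def\cO{{\mathcal{O}}}
\def\cR{{\mathcal{R}}}
\def\cY{{\mathcal{Y}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
We give a closed formula for the ML-degree of a generic linear covariance model, valid for every dimension and every matrix size. We deduce the form and the leading term of this degree when either the dimension or the codimension is fixed, and we show that these ML-degrees are odd and log-concave. The proof degenerates the graph of $\Sigma\mapsto\Sigma^{-2}$ into a union of conormal varieties.
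\end{abstract}

\maketitle

\section{Introduction}

A linear covariance model is a family of centered Gaussian distributions whose covariance matrices lie in a given linear space. Its ML-degree counts the complex critical points of the likelihood function. Let $\SS_n$ be the space of complex symmetric $n\times n$ matrices, of dimension $N+1=\binom{n+1}{2}$, with the bilinear form $\Tr(AB)$. The critical equations are written down in \cite[Proposition 3.1]{stz}, and lead to the following numbers.

\begin{definition}
For $1\le m\le N+1$, choose a generic $m$-dimensional subspace $\cL\subset\SS_n$ and a generic $S\in\SS_n$. Then $ML_m(n)$ is the number of invertible $\Sigma\in\cL$ whose inverse $K$ satisfies $KSK-K\in\cL^\perp$.
\end{definition}

We compute all of them. If $f$ is a power series in $x,z_1,\ldots,z_k$, we set
$$\cR(f)=\Res_{z_1}\cdots\Res_{z_k}\Bigg(f\ \prod_{i}\Big(1+\frac{x}{z_i}\Big)^n\ \prod_{i<l}\frac{z_l-z_i}{z_l+z_i+x}\Bigg).$$
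Here $\Res_z$ is the coefficient of $z^{-1}$ in the expansion in decreasing powers of $z$. The variable $z_k$ is treated first, and $\cR$ is applied to $f$ monomial by monomial. For $r,j\ge 0$ and $k=r+j$, let
\begin{align*}
f_{r,j}=\frac{1}{r!\,j!}&\prod_{i\le j}\frac{2z_i\big(1+\frac{x}{1-z_i}\big)^n}{(1+x)(1+x-2z_i)}
\prod_{i<l\le j}\frac{(z_i^2-z_l^2)(1-z_i-z_l)}{\big((1+x)^2-(z_i-z_l)^2\big)(1+x-z_i-z_l)}\\
\times&\prod_{i\le j<l}\frac{z_i+z_l}{1+x-z_i+z_l}\ \prod_{i>j}\frac{1}{1-2z_i}\ \prod_{j<i<l}\frac{z_i-z_l}{1-z_i-z_l}.
\end{align*}

\begin{theorem}\label{main}
For all $n\ge 1$ and $1\le m\le N+1$, the ML-degree $ML_m(n)$ is the coefficient of $x^{m-1}$ in
$$\frac{1}{(1+x)(1+2x)}\sum_{r+2j\le n}2^r\,\Delta_{r,j}(x),\qquad\text{where}\quad\Delta_{r,j}=\cR(f_{r,j}).$$
Each $\Delta_{r,j}$ is a polynomial with nonnegative integer coefficients. It is the multidegree of the conormal variety to the locus of symmetric matrices whose Jordan blocks for the eigenvalue $0$ are $r$ blocks of size one and $j$ blocks of size two.
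\end{theorem}

Let $\phi(n,d)$ be the degree of the variety of inverses of a generic $d$-dimensional subspace of $\SS_n$. This is the ML-degree of a generic linear concentration model, which was computed in \cite{mmmsv}.

\begin{theorem}\label{second}
The generic ML-degrees have the following properties.
\begin{enumerate}
\item For each $c\ge 1$ there is a polynomial $P_c$ of degree $2c-2$, with leading coefficient $2^{1-2c}/(c-1)!$, such that
$$ML_{N+1-c}(n)=2^nP_c(n)+(-1)^c\qquad\text{whenever } c\le N.$$
In particular $ML_N(n)=2^{n-1}-1$ and $ML_{N-1}(n)=2^{n-3}(n-2)(n+3)+1$.
\item For each $n$, the numbers $ML_1(n),\ldots,ML_{N+1}(n)$ are odd and form a log-concave sequence.
\item For each $m$, the function $ML_m(n)$ is a polynomial of degree $m-1$ on the whole range $\binom{n+1}{2}\ge m$, and
$$ML_m(n)=\sum_{d=1}^m\phi(n,d)\,\phi(n,m+1-d)+O(n^{m-2}).$$
For $m=5$ and $m=6$ these polynomials are
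\begin{align*}
ML_5(n)&=\tfrac{23}{6}n^4-\tfrac{83}{3}n^3+\tfrac{427}{6}n^2-\tfrac{232}{3}n+31,\\
ML_6(n)&=\tfrac{71}{20}n^5-35n^4+\tfrac{1583}{12}n^3-235n^2+\tfrac{2948}{15}n-63.
\end{align*}
\end{enumerate}
\end{theorem}

Coons, Marigliano and Ruddy \cite{cmr} computed $ML_2$, and Manivel \cite{man} computed $ML_3$ and $ML_4$. Sturmfels, Timme and Zwiernik obtained the values for $n\le 6$ numerically, and predicted the polynomiality in (3) \cite[Table 1 and Conjecture 4.2]{stz}. Eur, Fife, Samper and Seynnaeve \cite{efss} solved the analogous problem for diagonal matrices, and noticed the parity in (2) in that table.

\smallskip
The method of \cite{man} uses a degeneracy locus on the variety of complete quadrics, which has components of excess dimension when $m\ge 5$. We keep $Y=K^2-K$ as a second unknown, and work with pairs $(\Sigma,Y)$ of commuting matrices. There are three steps. We first show that the sums $ML_m+ML_{m+1}$ are the projective degrees of the map $\Sigma\mapsto\Sigma^{-2}$. We then degenerate the graph of this map into conormal varieties. Finally we compute their classes on flag varieties.

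The last two steps are modelled on the case of ordinary inversion \cite{cid,mmmsv}, where only the terms with $j=0$ occur. The coefficients of $\Delta_{r,0}$ are the algebraic degrees of semidefinite programming \cite{nrs}, and for $j=0$ our Proposition \ref{class} is the construction of von Bothmer and Ranestad \cite{br}.

\section{Commuting symmetric matrices}\label{commuting}

We give $V=\CC^n$ its standard scalar product, and identify $\SS_n$ with $S^2V$. For subspaces $A,B\subset V$, we denote by $A\cdot B$ and $A\wedge B$ the images of $A\otimes B$ in $S^2V$ and $\wedge^2V$.

A pure-dimensional subvariety $Z\subset\SS_n\times\SS_n$ which is stable under scaling each factor has a multidegree $[Z](u,v)$, its equivariant class for $(\CC^*)^2$ \cite[Chapter 8]{ms}. This is a homogeneous polynomial of degree $\operatorname{codim}Z$ with nonnegative integer coefficients. Let $\PP=\PP(\SS_n)$, and let $H,H'$ be the two hyperplane classes on $\PP\times\PP$. Then $[Z](H,H')$ is the class of the projectivization of $Z$. Multidegrees of cycles are constant in families, and the divisor on $Z$ of a function of bidegree $(p,q)$ has multidegree $(pu+qv)[Z]$.

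We will need to understand the set
$$\cN=\{(\Sigma,Y)\in\SS_n\times\SS_n:\ \Sigma Y=Y\Sigma,\ \Sigma^2Y=0\}.$$
For $r+2j\le n$ we always write $s=n-r-2j$. Let $\Lambda_{r,j}^\circ\subset\cN$ be the subset where the Jordan blocks of $\Sigma$ for the eigenvalue $0$ are $r$ blocks of size one and $j$ blocks of size two. Let $\Lambda_{r,j}$ be its closure.

\begin{lemma}\label{dimension}
Each $\Lambda_{r,j}$ has dimension $N+1$, and the group $O(n)$ permutes its irreducible components transitively. The complement in $\cN$ of the union of the $\Lambda_{r,j}$ has smaller dimension.
\end{lemma}

\begin{proof}
Given $\Sigma$, there is an orthogonal decomposition $V=V_0\oplus V_1$ such that $\Sigma$ is invertible on $V_1$ and restricts to a nilpotent $\Sigma'$ on $V_0$. Every Jordan type is realized by a symmetric matrix, and similar symmetric matrices are orthogonally conjugate \cite[Chapter XI]{gant}. So the set $X$ of matrices for which $\Sigma'$ has a given Jordan type is obtained by varying the invertible block and conjugating by $O(n)$. Its codimension in $\SS_n$ equals the codimension of the $O(V_0)$-orbit of $\Sigma'$ in $S^2V_0$.

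The identity $\Tr([\xi,\Sigma']Y)=\Tr(\xi[\Sigma',Y])$, for $\xi$ skew-symmetric, shows that the conormal space to this orbit is the space $C$ of all $Y\in S^2V_0$ commuting with $\Sigma'$. Hence $\dim X+\dim C=N+1$. The fiber of $\cN$ over $\Sigma$ is $\{Y\in C:(\Sigma')^2Y=0\}$. Since $C$ contains the identity of $V_0$, this fiber is all of $C$ exactly when $(\Sigma')^2=0$. The statements follow.
\end{proof}

The proof also shows that $\Lambda_{r,j}$ is the conormal variety mentioned in Theorem \ref{main}. From now on we \emph{define}
$$\Delta_{r,j}(x)=[\Lambda_{r,j}](x,1),$$
with $\Delta_{r,j}=0$ if $r+2j>n$. The equality $\Delta_{r,j}=\cR(f_{r,j})$ will be proved in Section \ref{proofmain}.

\begin{lemma}\label{blocks}
At a general point $(\Sigma_0,Y_0)$ of $\Lambda_{r,j}$, the generalized eigenspaces of $Y_0$ are:
\begin{itemize}
\item[(a)] a space of dimension $s$, on which $Y_0=0$ and $\Sigma_0$ is invertible;
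\item[(b)] $r$ lines, on which $Y_0\ne 0$ and $\Sigma_0=0$;
\item[(c)] $j$ planes, on which $Y_0$ is invertible and $\Sigma_0$ is a nonzero nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
Such pairs form an $O(n)$-stable subset of $\Lambda_{r,j}^\circ$. The orthogonal decomposition depends on $\binom n2-\binom s2-j$ parameters. Block (a) adds $\binom{s+1}2$ parameters and each line adds one. Each plane adds three: one for $\Sigma_0$, and two for $Y_0=\alpha I+\beta\Sigma_0$. The total is $\binom n2+s+r+2j=N+1$, so the subset is dense by Lemma \ref{dimension}.
\end{proof}

This gives a \emph{splitting principle}. Let $(\Sigma,Y)$ be a commuting pair close to $(\Sigma_0,Y_0)$, and group the eigenvalues of $Y$ according to the nearest eigenvalue of $Y_0$. The resulting orthogonal decomposition of $V$ depends holomorphically on $Y$, and $\Sigma$ preserves it. Using a local section of the map from $O(n)$ to the manifold of decompositions, we can move it back to the decomposition of $Y_0$. Thus, up to a smooth factor, any system of polynomial matrix equations in commuting $\Sigma$ and $Y$ can be solved near $(\Sigma_0,Y_0)$ block by block.

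\section{The graph of the inverse square}

Let $\Gamma\subset\PP\times\PP$ be the closure of the graph of $[\Sigma]\mapsto[\Sigma^{-2}]$, and let
$$\gamma_m=\int_\Gamma H^{N-m}(H')^m\qquad(0\le m\le N).$$
We set $ML_0=0$.

\begin{prop}\label{sum}
For $0\le m\le N$ we have $\gamma_m=ML_m+ML_{m+1}$.
\end{prop}

As in \cite{man}, we may assume that $S=I$. Indeed, write $S=gg^t$ and apply $\Sigma\mapsto g^{-1}\Sigma(g^t)^{-1}$, which preserves the genericity of $\cL$. The equations become
\begin{equation}\label{score}
\Sigma\in\cL,\qquad K=\Sigma^{-1},\qquad K^2-K\in\cL^\perp.
\end{equation}
In particular $ML_{N+1}=1$. This settles the case $n=1$, so suppose that $n\ge 2$.

Consider the $\PP^2$-bundle $\pi:P\to\PP\times\PP$ whose points are the tuples $(\Sigma,Y,a,b,\epsilon)$, with $\Sigma\neq0$, $Y\neq 0$ and $(a,b,\epsilon)\in\CC^3\setminus\{0\}$, modulo
$$(\Sigma,Y,a,b,\epsilon)\sim(\lambda\Sigma,\ \mu Y,\ \lambda\mu\nu a,\ \lambda^2\mu\nu b,\ \nu\epsilon)\qquad(\lambda,\mu,\nu\in\CC^*).$$
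Let $J^\circ\subset P$ be the set of solutions of
\begin{equation}\label{eqJ}
\Sigma Y=Y\Sigma,\qquad\epsilon\,\Sigma^2Y=a\Sigma+bI
\end{equation}
with $\epsilon\det\Sigma\ne 0$, and let $J$ be its closure. On $J^\circ$ we can take $\epsilon=1$, and then $Y=aK+bK^2$. So $J^\circ$ is open in a $\PP^1$-bundle, with fiber coordinates $[a:b]$, over the invertible matrices in $\PP$. It is smooth and irreducible of dimension $N+1$.

Let $\cI\subset\PP\times\PP$ be the hypersurface $\Tr(\Sigma Y)=0$. The next lemma is the reason why no excess intersection will appear.

\begin{lemma}\label{boundary}
At a point of $J$ where $\Sigma$ is singular, $b=0$ and $\epsilon\ne0$. If moreover $a=0$ or $\Tr(\Sigma Y)=0$, then $a=0$ and $(\Sigma,Y)\in\cN$.
\end{lemma}

\begin{proof}
Applying \eqref{eqJ} to a nonzero vector of $\ker\Sigma$ gives $b=0$. Then $\epsilon=0$ would force $a=0$, so we can take $\epsilon=1$. If $a=0$, then $(\Sigma,Y)\in\cN$. If $a\ne0$, the matrix $E=\Sigma Y/a$ satisfies $\Sigma E=\Sigma$ and $E^2=E$. It is a nonzero projector, so its trace is not zero.
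\end{proof}

\begin{lemma}\label{MLJ}
For $1\le m\le N$ we have $ML_m=\int_JH^{N+1-m}(H')^m$.
\end{lemma}

\begin{proof}
The variety $C_\cL=\PP(\cL)\times\PP(\cL^\perp)$ has class $H^{N+1-m}(H')^m$ and dimension $N-1$. It lies in $\cI$, which has dimension $2N-1$ and is homogeneous under $GL(\SS_n)$, acting dually on the two factors. The translates of $C_\cL$ are obtained by varying $\cL$. By Kleiman's theorem \cite{kl}, a generic $C_\cL$ therefore avoids any given subvariety of $\cI$ of dimension at most $N-1$, and is transverse in $\cI$ to any given smooth subvariety of dimension $N$.

If $\epsilon=0$ in \eqref{eqJ}, then $\Sigma$ is scalar, and we may assume that $I\notin\cL$. The projectivization of $\cN$ has dimension at most $N-1$, by Lemma \ref{dimension}. So Lemma \ref{boundary} shows that $J\cap\pi^{-1}(C_\cL)$ lies in the part of $J^\circ$ where $\Sigma$ is not scalar.

On this part $\pi^{-1}(\cI)$ has the equation $na+b\Tr K=0$. Hence $\pi$ identifies it, as a scheme, with the graph $T\subset\cI$ of the map
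$$[\Sigma]\mapsto[nK^2-\Tr(K)K]$$
on invertible nonscalar matrices. This graph is smooth of dimension $N$. So $T\cap C_\cL$ is finite and reduced, it avoids the divisor $\Tr K=0$, and its cardinality is the stated intersection number.

Each point of $T\cap C_\cL$ has a unique representative $\Sigma$ with $\Tr K=n$, and this is a solution of \eqref{score}. Conversely, every solution satisfies $0=\Tr(\Sigma(K^2-K))=\Tr K-n$, so it arises in this way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum}]
We compute the divisor on $J$ of $a/\epsilon$, a rational section of $\pi^*\cO(1,1)$.

By Lemma \ref{boundary}, the points with $a=0$ and $\Sigma$ singular form a set of dimension at most $N-1$. The other points with $a=0$ lie in $J^\circ$. There $a$ vanishes simply, along the graph of $[\Sigma]\mapsto[K^2]$.

If $\epsilon=0$, then $\Sigma$ is scalar and $ab\ne0$. Near such a point we normalize $a=1$, $b=-1$, and the second equation of \eqref{eqJ} reads $\Sigma=I+\epsilon\Sigma^2Y$. By the implicit function theorem it has a unique solution near $I$. This solution is a power series in $\epsilon Y$, so it is symmetric and commutes with $Y$. Thus $J$ is smooth there, with local coordinates $(\epsilon,[Y])$, and $\epsilon$ vanishes simply along a copy of $\{[I]\}\times\PP$. We obtain
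$$(H+H')\cdot\pi_*[J]=[\Gamma]-H^N.$$
Multiply by $H^{N-m}(H')^m$, and use Lemma \ref{MLJ} and $H^{N+1}=(H')^{N+1}=0$. The last term contributes only for $m=N$, where it accounts for $ML_{N+1}=1$.
\end{proof}

\section{Degeneration of the graph}

\begin{prop}\label{degeneration}
We have
$$(2u+v)\sum_{m=0}^N\gamma_mu^mv^{N-m}=\sum_{r+2j\le n}2^r\,[\Lambda_{r,j}].$$
\end{prop}

\begin{proof}
Let $\widehat\Gamma\subset\SS_n\times\SS_n$ be the closure of the set of pairs $(\Sigma,b\Sigma^{-2})$. It has dimension $N+2$ and multidegree $\sum\gamma_mu^mv^{N-m}$. Its points satisfy
\begin{equation}\label{eqG}
\Sigma Y=Y\Sigma,\qquad\Sigma^2Y=bI,
\end{equation}
where $b=\Tr(\Sigma^2Y)/n$ has bidegree $(2,1)$. By Lemma \ref{dimension}, the divisor of $b$ on $\widehat\Gamma$ is supported on the $\Lambda_{r,j}$. To find its multiplicities, we solve \eqref{eqG} near a general point of $\Lambda_{r,j}$, using the splitting principle.

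On block (a) the solutions are $Y=b\Sigma^{-2}$. They form a manifold which is smooth over the $b$-line.

On a block (c) the matrix $\Sigma$ is not scalar, so $Y=\alpha I+\beta\Sigma$, with $\alpha\ne0$. The functions $\theta=\Tr\Sigma$ and $\delta=\det\Sigma$ have independent differentials at a nonzero nilpotent matrix. By the Cayley--Hamilton theorem, the equation $\Sigma^2Y=bI$ becomes
$$\theta(\alpha+\beta\theta)-\beta\delta=0,\qquad-\delta(\alpha+\beta\theta)=b.$$
At $\theta=\delta=0$, the Jacobian with respect to $(\theta,\delta)$ is $-\alpha^2\ne0$. So the solutions are again smooth over the $b$-line.

On a block (b) we have a scalar equation $\sigma^2y=b$ with $y\neq 0$, which becomes $\xi^2=b$ for $\xi=\sigma\sqrt y$.

The solution set of \eqref{eqG} is therefore locally the product of a manifold with the curve
$$\{(\xi_1,\ldots,\xi_r,b):\ \xi_i^2=b\text{ for all }i\}.$$
The locus $b\ne0$ is dense in it, so it coincides locally with $\widehat\Gamma$. The curve has degree $2^r$ over the $b$-line, with a single point over $0$. Hence $b$ vanishes along $\Lambda_{r,j}$ with multiplicity $2^r$.
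\end{proof}

\section{Classes of the conormal varieties}

For a vector bundle $E$ of rank $\rho$, write $e_t(E)=\sum_ic_i(E)t^{\rho-i}$. Let $\cF$ be the variety of flags
$$W\subset F\subset W^\perp\subset V,\qquad\dim W=j,\quad\dim F=j+s.$$
It is a Grassmann bundle over the variety of isotropic $j$-planes, so it is smooth and projective of dimension $j(r+s)+\binom j2+rs$. Put $G=F^\perp$, which contains $W$ and has dimension $r+j$. We introduce the bundles
$$\cY=\{Y\in\SS_n:YF\subset W\}=W\cdot V+S^2G,\qquad\cA=\SS_n/S^2F,\qquad\cB=\SS_n/\cY=(F\cdot W^\perp)^\vee.$$
The rank of $\cB$ is $\binom{j+s+1}2+(j+s)r$. Since $W$ is orthogonal to $F$, the restriction map $\cY\to\operatorname{Hom}(F,W)$ is surjective.

\begin{prop}\label{class}
We have $\displaystyle[\Lambda_{r,j}]=\int_\cF e_u(\cA)\,e_v(\cB)\,e_{u+v}(W\wedge F)$.
\end{prop}

\begin{proof}
On the total space of $S^2F\oplus\cY$, the commutator $Y\Sigma-\Sigma Y$ is a section of bidegree $(1,1)$ of the bundle $W\wedge F$, whose rank is $js+\binom j2$. Let $\widetilde\Lambda$ be its zero scheme. The expected dimension is $N+1$, so every component has at least this dimension.

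Fix $(W,F)$ and $\Sigma\in S^2F$, with image $R$. Write $\dim(W\cap R)=j-p$ and $\dim F/(W+R)=q$. Then $R$ has codimension $p+q$ in $F$. The matrices $\Sigma$ with given $p,q$ have codimension
$$\tbinom{p+q+1}{2}+q(j-p)$$
in $S^2F$, the second term coming from the Schubert condition on $R$. When $Y$ varies in $\cY$, the product $Y\Sigma$ ranges over $W\otimes R$. So the commutator ranges over $W\wedge R$, which has dimension $j\dim R-\binom{j-p+1}{2}$, hence codimension $jq+\binom p2$ in $W\wedge F$. The corresponding stratum of $\widetilde\Lambda$, if it is not empty, thus has dimension
$$N+1-p-\tbinom{q+1}2.$$
It follows that the stratum $p=q=0$ is dense in $\widetilde\Lambda$. The section is transverse along it, and it is a vector bundle over the nondegenerate part of $S^2F$. So $\widetilde\Lambda$ is generically reduced of the expected dimension. Since $O(n)$ is transitive on the spaces $W$, it is transitive on the components of $\widetilde\Lambda$. The equivariant class of $\widetilde\Lambda$ in $\cF\times\SS_n\times\SS_n$ is the integrand in the statement.

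A point of $\Lambda_{r,j}^\circ$ has exactly one preimage in $\widetilde\Lambda$. Indeed, the dimensions force $F=\im\Sigma$ and $W=\im\Sigma\cap\ker\Sigma$, and for this flag $YF\subset W$ follows from the equations of $\cN$. These preimages form an $O(n)$-stable set of dimension $N+1$, which is therefore dense. So $\widetilde\Lambda$ projects birationally onto $\Lambda_{r,j}$, and we conclude by pushing its class forward.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Propositions \ref{sum} and \ref{degeneration} give
$$(1+x)(1+2x)\sum_{m=1}^{N+1}ML_m\,x^{m-1}\equiv\sum_{r+2j\le n}2^r\Delta_{r,j}(x)\pmod{x^{N+1}}.$$
It remains to show that $\Delta_{r,j}=\cR(f_{r,j})$. We do this for all $r,j\geq 0$, including the case $r+2j>n$. We use the standard expression of Gysin maps as residues, one projective bundle at a time (compare \cite{dp}).

\begin{lemma}\label{gysin}
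Let $E$ be a vector bundle on a smooth projective variety, whose class in K-theory is $n[\cO]-\sum_l[L_l]$ for some line bundles $L_l$. Put $w_l=c_1(L_l)$. Let $z=c_1(\cO(1))$ on the bundle $\PP(E)$ of lines in $E$. For $p\ge0$, the push-forward of $z^pe_{t+z}(E^\vee)$ is
\begin{equation}\label{residue}
\Res_\zeta\ \zeta^p\Big(1+\frac t\zeta\Big)^n\prod_l\frac{\zeta+w_l}{\zeta+t-w_l}.
\end{equation}
If $E$ has rank zero, this class is zero. As a formal expression, \eqref{residue} is a homogeneous polynomial of degree $p+1$ in $t$, $nt$ and the $w_l$, with coefficients independent of $n$.
\end{lemma}

\begin{proof}
The push-forward of a polynomial $g(z)$ is $\Res_\zeta\big(g(\zeta)/e_\zeta(E)\big)$, by the definition of Segre classes \cite[Chapter 3]{ful}. This also holds in rank zero, where both sides vanish. Now $e_\zeta(E)=\zeta^n/\prod(\zeta+w_l)$ and $e_{t+\zeta}(E^\vee)=(\zeta+t)^n/\prod(\zeta+t-w_l)$. For the last claim, note that
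\begin{equation}\label{binomial}
\binom nit^i=\frac{nt\,(nt-t)\cdots(nt-(i-1)t)}{i!}
\end{equation}
is homogeneous of degree $i$ in $t$ and $nt$.
\end{proof}

Let $k=r+j$, and let $Fl(j,k)$ be the variety of all flags $W\subset G\subset V$ of dimensions $j$ and $k$. The bundles $F=G^\perp$, $\cY$, $\cA$ and $\cB$ are defined on it. The subvariety $\cF$ is the zero locus of the section of $(W\cdot G)^\vee$ given by the scalar product. This section is transverse by Bertini's theorem, since quadratic forms generate the bundle and the nondegenerate ones are all equivalent. On $\cF$ we have $W\wedge F\simeq(F\otimes W)/S^2W$. Proposition \ref{class} therefore gives
\begin{equation}\label{flag}
\Delta_{r,j}=\int_{Fl(j,k)}e_x(\cA)\ e_0\big((W\cdot G)^\vee\big)\ e_1(\cB)\ \frac{e_{1+x}(F\otimes W)}{e_{1+x}(S^2W)},
\end{equation}
the quotient being expanded in powers of $x$. If $r+2j>n$, then $\cF$ is empty and \eqref{flag} still holds.

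Now pass to the variety of flags $G_1\subset\cdots\subset G_k=G$, with $\dim G_i=i$ and $G_j=W$. Put $z_i=c_1((G_i/G_{i-1})^\vee)$. The class
$$\frac{1}{r!\,j!}\prod_{i<l\le j}(z_i-z_l)\prod_{j<i<l}(z_i-z_l)$$
pushes forward to $1$ on $Fl(j,k)$, since the product is the Euler class of the relative tangent bundle. We also have $e_0((W\cdot G)^\vee)=\prod_{i\le j}\prod_{l\ge i}(z_i+z_l)$, and
$$e_1(\cB)=\frac{e_1(\wedge^2W)}{e_1(W)^n\,e_1(S^2(G/W))},\qquad e_{1+x}(F\otimes W)=\frac{e_{1+x}(W)^n}{e_{1+x}(G^\vee\otimes W)}.$$
Multiplying these factors and dividing by $e_{1+x}(S^2W)$, we get exactly $f_{r,j}$. So $\Delta_{r,j}$ is the integral of $e_x(\cA)f_{r,j}$ over the tower of projective bundles $\PP(V/G_{i-1})$.

The filtration of $\SS_n$ by the bundles $S^2G_i^\perp$ gives $e_x(\cA)=\prod_ie_{x+z_i}((V/G_{i-1})^\vee)$. We apply Lemma \ref{gysin} for $i=k,\ldots,1$, with $w_l=-z_l$ for $l<i$, and obtain $\cR(f_{r,j})$. When $k>n$ the tower is empty, and the rank zero case of the lemma shows that the residue vanishes as well. This proves Theorem \ref{main}. \qed

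\section{Proof of Theorem \ref{second}}

\noindent\textbf{Fixed codimension.}
We fix $s$ and $j$, and expand $D_{s,j}(t)=[\Lambda_{n-s-2j,\,j}](1,t)$ at $t=0$. We put $D_{s,j}=0$ when $s+2j>n$. This time we choose a complete flag $F_1\subset\cdots\subset F_{j+s}=F$ with $F_j=W$. For $i\le j$, the quotient $F_i/F_{i-1}$ is an isotropic line in $E_i=F_{i-1}^\perp/F_{i-1}$. For $i>j$, it is an arbitrary line in $E_i=W^\perp/F_{i-1}$. Put $z_i=c_1((F_i/F_{i-1})^\vee)$.

The bundle $\cB^\vee=F\cdot W^\perp$ has a filtration with quotients $(F_i/F_{i-1})\otimes(W^\perp/F_{i-1})$. For $i\le j$, the quotient of $E_i$ by $W^\perp/F_{i-1}$ is $(W/F_{i-1})^\vee$. Hence
$$\prod_{i=1}^{j+s}e_{t+z_i}(E_i^\vee)=t^j\,e_t(\cB)\prod_{i<l\le j}(t+z_i-z_l).$$
The last product integrates to $j!$ over the complete flags of $W$. So Proposition \ref{class} becomes
$$t^jD_{s,j}(t)=\frac1{s!\,j!}\int\prod_ie_{t+z_i}(E_i^\vee)\prod_{j<i<l}(z_i-z_l)\ \frac{\prod_{i\le j}\prod_{l>i}(1+t-z_i-z_l)}{\prod_{i\le l}(1-z_i-z_l)}.$$
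Lemma \ref{gysin} applies to every $E_i$. For $i\le j$ we insert the class $2z_i$ of the quadric of isotropic lines in $\PP(E_i)$. If $s+2j>n$, the push-forward from the first empty stage of the tower is zero, so the residues give the correct value in that case too.

Thus $t^jD_{s,j}$ is a power series in $t$ and $nt$ which does not depend on $n$. Each residue raises the degree by one, so its order is at least $\binom s2+j+(j+s)$. Consequently the coefficient of $t^c$ in $D_{s,j}$ is a polynomial in $n$ of degree at most $c+j$, and it vanishes unless $j+\binom{s+1}2\le c$. Its degree is less than $2c$, except possibly for $(s,j)=(0,c)$.

In that case only the constant term $1$ of the last fraction matters. With $\rho=n-2i+2$, the $i$-th residue is
$$\Res_\zeta\ 2\zeta\Big(1+\frac t\zeta\Big)^n\prod_{l<i}\frac{\zeta^2-z_l^2}{(\zeta+t)^2-z_l^2}=\Res_\zeta\ 2\zeta\Big(\Big(1+\frac t\zeta\Big)^\rho+O(\zeta^{-3})\Big)=\rho(\rho-1)t^2.$$
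So the coefficient of $t^c$ in $D_{0,c}$ is $n(n-1)\cdots(n-2c+1)/c!$. Proposition \ref{degeneration} reads
\begin{equation}\label{top}
(2+t)\sum_{c=0}^N\gamma_{N-c}\,t^c=2^n\sum_{s,j\ge0}2^{-s-2j}D_{s,j}(t).
\end{equation}
Therefore, on the range $c\le N$, the number $2^{-n}\gamma_{N-c}$ is a polynomial in $n$ with leading term $n^{2c}/(2^{2c+1}c!)$. By Proposition \ref{sum},
$$ML_{N+1-c}=\gamma_{N+1-c}-\gamma_{N+2-c}+\cdots+(-1)^{c-1}\gamma_N+(-1)^c,$$
which proves the first claim of (1). Modulo $t^2$ we have $D_{0,0}=1$, $D_{1,0}=nt$ and $D_{0,1}=n(n-1)t$. So \eqref{top} gives $\gamma_N=2^{n-1}$ and $\gamma_{N-1}=2^{n-2}N$, and the values of $ML_N$ and $ML_{N-1}$ follow.

\medskip\noindent\textbf{Parity and log-concavity.}
For $r=0$, the integrand in \eqref{flag} contains the factor $e_0(S^2W^\vee)=2^je_0(W^\vee)e_0(\wedge^2W^\vee)$. The other factors are power series in $x$ whose coefficients are integral classes. So in Theorem \ref{main} every term of the sum is even, except $\Delta_{0,0}=1$. The generating series is then congruent to $1/(1+x)$ modulo $2$, and every $ML_m$ is odd.

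The Khovanskii--Teissier inequalities \cite[Section 1.6]{laz} state that the mixed intersection numbers of two nef divisors on an irreducible projective variety are log-concave. By Lemma \ref{MLJ} we get $ML_m^2\ge ML_{m-1}ML_{m+1}$ for $2\le m\le N-1$. For $m=N$, statement (1) reduces this inequality to $2^{n+1}-8\ge(n-2)(n+3)$, which holds for all $n\ge2$ by induction. This proves (2).

\medskip\noindent\textbf{Fixed dimension.}
Put $y=nx$. By \eqref{binomial} we can regard $f_{r,j}$ as an element of $\QQ[[x,y,z_1,\ldots,z_k]]$ independent of $n$. Its order is $j^2+jr+\binom r2$. By Lemma \ref{gysin}, the operator $\cR$ is then $\QQ[[x,y]]$-linear and raises degrees by $r+j$. So there are series $\Theta_{r,j}\in\QQ[[x,y]]$ such that
\begin{equation}\label{order}
\Delta_{r,j}(x)=\Theta_{r,j}(x,nx)\ \text{ for all }n\geq 1,\qquad\operatorname{ord}\Theta_{r,j}\ge\tbinom{r+j+1}2+\tbinom{j+1}2\ge r+2j.
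\end{equation}
In particular the series
$$M(x,y)=\frac1{(1+x)(1+2x)}\sum_{r,j\ge0}2^r\Theta_{r,j}(x,y)$$
is well defined. By Theorem \ref{main}, $ML_m(n)$ is the value at $(1,n)$ of its homogeneous part of degree $m-1$. This is a polynomial in $n$ of degree at most $m-1$, and its coefficient of $n^{m-1}$ is the coefficient of $y^{m-1}$ in $M(0,y)$.

Since $\Delta_{r,j}$ has nonnegative coefficients for every $n$, so does $\Theta_{r,j}(0,y)$. Moreover $\Delta_{0,0}+2\Delta_{1,0}=(1+2x)^n$ contributes $e^{2y}$ to $M(0,y)$. Hence the degree is exactly $m-1$.

\medskip\noindent\textbf{The leading term.}
The proof of Proposition \ref{class}, with $j=0$, shows that the locus $\Sigma Y=0$ is the union of the $\Lambda_{r,0}$. Repeat the proof of Proposition \ref{degeneration} with the equation $\Sigma Y=bI$. All the blocks are now smooth over the $b$-line, and we recover the known identity (see \cite{cid,mmmsv})
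$$(1+x)\sum_d\phi(n,d)x^{d-1}=\sum_r\Delta_{r,0}(x).$$
The asymptotic formula in (3) is therefore equivalent to
\begin{equation}\label{square}
\sum_{r,j}2^r\Theta_{r,j}(0,y)=\Big(\sum_r\Theta_{r,0}(0,y)\Big)^2.
\end{equation}
We prove this by a second degeneration, in which $S$ is allowed to vary.

Consider quadruples $(\Sigma,S,Y,B)\in\SS_n^4$, where $\Sigma,S$ have weight $u$ and $Y,B$ have weight $v$. Let $\cM\subset\SS_n^4\times\CC$ be the closure of the set defined by
$$(\Sigma+\tau S)(B+\tau Y)=(\Sigma-\tau S)(B-\tau Y)=0,\qquad\tau\ne0.$$
Up to a linear change of coordinates preserving weights, a fiber over $\tau\neq0$ is the product of two copies of $\bigcup_r\Lambda_{r,0}$. So the divisor of $\tau$ on $\cM$ is a cycle of dimension $2N+2$, whose multidegree at $(u,v)=(x,1)$ is $(\sum_r\Delta_{r,0})^2$. Its support satisfies
\begin{equation}\label{limit}
\Sigma B=0,\qquad\Sigma Y+SB=0.
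\end{equation}
Given a solution of \eqref{limit}, put $G=\ker\Sigma$, $F=\im\Sigma=G^\perp$ and $W=\{w\in G:Sw\in F\}$. Write $\dim W=j$ and $\dim G=k=r+j$. The equations give $\im B\subset W$, and then $YW^\perp\subset G$. Thus
\begin{equation}\label{linear}
\Sigma\in S^2F,\qquad SW\subset F,\qquad Y\in\cY,\qquad B\in S^2W.
\end{equation}

The conditions \eqref{linear} define a vector bundle over $Fl(j,k)$, on whose total space $\Sigma Y+SB$ is a section of $F\otimes W$. The zero scheme has expected dimension $2N+2$. Fix $\Sigma\in S^2F$ and $B\in S^2W$, of coranks $p$ and $q$. The section is then linear in $(S,Y)$, with image $\im\Sigma\otimes W+F\otimes\im B$, of codimension $pq$. Such pairs $(\Sigma,B)$ have codimension $\binom{p+1}2+\binom{q+1}2$, which exceeds $pq$ unless $p=q=0$. As in Proposition \ref{class}, the zero scheme is therefore irreducible and generically reduced of the expected dimension.

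At its general point the flag is recovered from $(\Sigma,S)$ as above. So it is birational to its image $\cM_{r,j}\subset\SS_n^4$, and these images are distinct. They cover the solutions of \eqref{limit}, and
$$[\cM_{r,j}](x,1)=\int_{Fl(j,k)}e_x(\cA)\ e_x\big((W\cdot G)^\vee\big)\ e_1(\cB)\ \frac{e_{1+x}(F\otimes W)}{e_1(S^2W)}.$$
This differs from \eqref{flag} in two factors only. They do not involve $n$, and they agree with the former ones at $x=0$. Hence $[\cM_{r,j}](x,1)=\Theta'_{r,j}(x,nx)$, for a series $\Theta'_{r,j}\in\QQ[[x,y]]$ which obeys the order bound of \eqref{order} and satisfies $\Theta'_{r,j}(0,y)=\Theta_{r,j}(0,y)$.

We claim that for $r+2j\le n$, the multiplicity of $\cM_{r,j}$ in the divisor of $\tau$ is $2^r$. The construction is invariant under $GL_n$, acting by congruence on $(\Sigma,S)$ and dually on $(Y,B)$. So over the invertible $S$ everything is locally the product of a manifold with the slice $S=I$. On this slice $B=-\Sigma Y$, and the equations for $\tau\neq0$ become
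$$\Sigma Y=Y\Sigma,\qquad(\Sigma^2-\tau^2I)Y=0.$$
The slice of $\cM_{r,j}$ contains $\Lambda_{r,j}$, which has the same dimension. We apply the splitting principle at a general point of $\Lambda_{r,j}$. Block (a) gives $Y=0$. A block (c) gives $\Tr\Sigma=0$ and $\det\Sigma=-\tau^2$. Both are smooth over the $\tau$-line. A block (b) gives $\sigma=\pm\tau$. We get $2^r$ branches, each smooth over the $\tau$-line, with the same fiber at $\tau=0$. This proves the claim.

The terms with $r+2j>n$ are $O(x^{n+1})$ by the order bound. So for every $n$,
$$\Big(\sum_r\Theta_{r,0}(x,nx)\Big)^2\equiv\sum_{r,j}2^r\Theta'_{r,j}(x,nx)\pmod{x^{n+1}}.$$
Each coefficient is a polynomial in $n$, so $(\sum\Theta_{r,0})^2=\sum2^r\Theta'_{r,j}$ in $\QQ[[x,y]]$. Setting $x=0$ gives \eqref{square}.

\medskip\noindent\textbf{Dimensions five and six.}
We work modulo $x^6$. By \eqref{order}, only the pairs $(r,j)=(0,0)$, $(1,0)$, $(0,1)$, $(2,0)$ and $(1,1)$ contribute. The first two give $(1+2x)^n$, and
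$$\Delta_{0,1}=\Res_z\ \frac{2z}{(1+x)(1+x-2z)}\Big(1+\frac{x(1+x)}{z(1-z)}\Big)^n.$$
For $k=2$, the value $\cR(z_1^az_2^b)$ is antisymmetric in $(a,b)$, because $\cA$ comes from the Grassmannian. The definition of $\cR$ gives
$$\cR(z_1^a)=a\tbinom{n+1}{a+2}x^{a+2},\qquad\cR(z_1^2z_2)=\Big(2\tbinom{n+1}5+\tbinom{n+1}4\Big)x^5.$$
Up to terms of degree at least four,
\begin{align*}
f_{2,0}&=\tfrac12(z_1-z_2)\big(1+3z_1+3z_2+7z_1^2+10z_1z_2+7z_2^2\big),\\
f_{1,1}&=2z_1(z_1+z_2)\big(1+(n-3)x+3z_1+z_2\big).
\end{align*}
We obtain
\begin{align*}
\Delta_{0,1}&\equiv2\tbinom n2x^2+10\tbinom n3x^3+\Big(6\tbinom n3+44\tbinom n4\Big)x^4+\Big(56\tbinom n4+186\tbinom n5\Big)x^5,\\
\Delta_{2,0}&\equiv\tbinom{n+1}3x^3+6\tbinom{n+1}4x^4+\Big(3\tbinom{n+1}4+27\tbinom{n+1}5\Big)x^5,\\
\Delta_{1,1}&\equiv4\tbinom{n+1}4x^4+\Big(6\tbinom{n+1}4+50\tbinom{n+1}5\Big)x^5.
\end{align*}
Now divide $(1+2x)^n+\Delta_{0,1}+4\Delta_{2,0}+2\Delta_{1,1}$ by $(1+x)(1+2x)$. We recover the values of $ML_2$, $ML_3$ and $ML_4$ from \cite{cmr,man}, followed by
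\begin{align*}
ML_5&=92\tbinom n4-28\tbinom n3+30\tbinom n2-30n+31,\\
ML_6&=426\tbinom n5+12\tbinom n4+64\tbinom n3-62\tbinom n2+62n-63.
\end{align*}
These are the polynomials stated in (3), and the proof is complete. \qed

\smallskip
For $n=3,4,5,6$ they take the values $3,71,361,1121$ and $1,81,753,3395$, in agreement with \cite[Table 1]{stz}.

\section{Some questions}

We end with three problems that are not treated here.
\begin{enumerate}
\item The coefficients of $\Delta_{r,0}$ are sums of products of two Pfaffians \cite{br,mmmsv}. Is there a comparable formula, free of cancellations, for $\Delta_{r,j}$ with $j>0$?
\item Theorem \ref{second} describes both ends of the sequence $ML_m(n)$. Does $n^{-2}\log ML_m(n)$ converge when $m/n^2$ does, and to what limit?
\item With fewer than $n$ observations the matrix $S$ is singular, and the reduction to commuting matrices is no longer available. Is there an analogue of Theorem \ref{main} for generic $S$ of a given rank?
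\end{enumerate}

\end{document}
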